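\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cost}{\operatorname{cost}}

\title{The long term distribution of a generalised Jackson network
to within polynomial factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We show that in a subcritical generalised Jackson network with any number of
stations the stationary probability of every queue length vector $m$ equals
$e^{-V(m)}$ to within factors that are polynomial in $|m|$, where $V$ is the
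quasipotential. The interarrival and service times are assumed to take
arbitrarily small values and to have moment generating functions with open
domains. The order of the error is best possible. If only Cram\'er's condition
is imposed on the tails, we obtain a local Large Deviation Principle. The proof
rests on a geometric property of the action functional near the corners of the
orthant.
\end{abstract}

\section{Introduction and summary}

The theory of Freidlin and Wentzell \cite{FW} describes the large deviations of
a stationary distribution by means of the quasipotential. For the stationary
queue length vector $\hat Q$ of a generalised Jackson network, the Large
Deviation Principle (LDP) with the quasipotential $V$ as the deviation function
is the main theorem of Puhalskii \cite{P19}. It builds on the sample path LDP in
\cite{P07}. A flaw in the proof was repaired in \cite{P25b} with the help of
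\cite{P25a}, and the Hamiltonian and the optimal trajectories were studied in
\cite{P26}. The LDP concerns sets whose diameter is comparable with their
distance $n$ from the origin, and it determines their probabilities to within
factors $e^{o(n)}$. Finer results are available in dimension two, see Borovkov
and Mogul'skii \cite{BM} for Markov chains in the quadrant and Ozawa \cite{Oz}
for quasi--birth--and--death processes. Miyazawa \cite{Mi} studied the decay
rates of sets of small volume in two station networks and gave bounds on these
rates for larger networks.

In this paper we prove that
\[
 \ln\bP(\hat Q=m)=-V(m)+O(\ln|m|)
\]
for any number of stations, uniformly over the orthant, its boundary included.
The logarithm cannot be replaced with a term of smaller order. The moment
generating functions are required to blow up at the ends of their domains.
Without that requirement the estimate may fail, but it holds with $o(|m|)$ as
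the error. The latter result implies the LDP of \cite{P19,P25b} and needs fewer
hypotheses.

The main difficulty lies in the upper bound. A trajectory may visit the faces of
the orthant any number of times, and a union bound loses a polynomial factor for
every visit that it records. We show that a bounded number of visits is enough.
The reason is that a path which touches each of several walls sufficiently often
can be rerouted through their intersection at no extra cost (Theorem
\ref{th:corner}). This statement was suggested by the work of Burago, Ferleger
and Kononenko \cite{BFK} on collisions in billiards. Our proof is different from
theirs and uses a maximum principle for the momenta. Neither the sample path LDP
nor the known stationary LDP is used.

\section{The setup and main result}

The network consists of single server stations indexed by $\K=\{1,\dots,K\}$.
The stations in a nonempty set $\cE\subset\K$ receive renewal streams of
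exogenous customers, with generic interarrival times $\xi_k$. Service at station
$k$ is first--come--first--served, with i.i.d.\ service times distributed as
$\eta_k$. On completing service at $k$, a customer moves to $l$ with probability
$p_{kl}$ and leaves with probability $p_{k0}$. All these times and routing
decisions are independent. We let $P=(p_{kl})_{k,l\in\K}$, $\mu_k=1/\bE\eta_k$,
$\lambda_k=1/\bE\xi_k$ for $k\in\cE$, and $\lambda_k=0$ for $k\notin\cE$. Vector
inequalities are entrywise, $|x|$ is the $\ell_1$ norm, $x_J$ is the restriction
of $x$ to $J\subset\K$, $J^c=\K\setminus J$, and $Z(x)=\{k:x_k=0\}$. The
following two hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] The spectral radius of $P$ is less than one, every station can be
reached from $\cE$, and $\mu>(\mathrm{Id}-P^T)^{-1}\lambda$.
\item[(H2)] Each of the $\xi_k$ and $\eta_k$ is positive a.s., has $0$ in the
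support of its law, and has a finite exponential moment.
\end{itemize}
For the sharp estimate we add the next one, which is also assumed in \cite{Mi}.
It holds, e.g., for bounded, gamma and phase type distributions.
\begin{itemize}
\item[(H3)] The sets $\{t:\bE e^{t\xi_k}<\infty\}$ and
$\{t:\bE e^{t\eta_k}<\infty\}$ are open.
\end{itemize}
The queue length vector $Q(t)$, together with the residual interarrival and
service times, forms a Markov process $X(t)$. By $\hat Q$ we denote the queue
length vector under an arbitrary stationary distribution of $X$. Under the
hypotheses of \cite{P19,P25b} there is exactly one such distribution and $Q(t)$
converges to $\hat Q$ in law, see Dai \cite{Dai}.

For a positive random variable $\xi$, let
$f_\xi(s)=\inf\{t:\bE e^{s-t\xi}\le1\}$. We write $f^A_k=f_{\xi_k}$ and
$f^S_k=f_{\eta_k}$. These functions are convex and nondecreasing, vanish at $0$,
have derivatives $\lambda_k$ and $\mu_k$ there, and, by (H2), grow superlinearly
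at $+\infty$. For $\theta\in\R^K$ and $J\subset\K$, let
\begin{gather*}
 G_k(\theta)=\ln\Bigl(p_{k0}+\sum_{l\in\K}p_{kl}e^{\theta_l}\Bigr),\quad
 h_k(\theta)=f^S_k\bigl(G_k(\theta)-\theta_k\bigr),\quad
 h_0(\theta)=\sum_{k\in\cE}f^A_k(\theta_k),\\
 H_J=h_0+\sum_{k\in J^c}h_k+\sum_{k\in J}h_k^+,\qquad
 \Psi_J(v)=\sup_\theta\bigl(\theta\cdot v-H_J(\theta)\bigr).
\end{gather*}
The quasipotential is
\begin{equation}\label{eq:V}
 V(x)=\inf\int_0^t\Psi_{Z(q(s))}(\dot q(s))\,ds,
\end{equation}
the infimum being over $t\ge0$ and absolutely continuous $q:[0,t]\to\R_+^K$ with
$q(0)=0$ and $q(t)=x$. This is the quasipotential of \cite{P19}. Indeed,
maximising over the routing frequencies, the departure rates and the arrival
rates in turn shows that $H_J$ is the conjugate of the closed convex function
denoted by $\Psi_J$ there, cf.\ \cite[Theorem 2.1]{P26}.

Below, $c$ and $C$ are positive constants that may change from line to line. Our
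main result is as follows.

\begin{theorem}\label{th:main}
Let (H1) and (H2) hold. Then $V$ is Lipschitz continuous and positively
homogeneous, $V(x)\ge c|x|$, and
\begin{equation}\label{eq:local}
 \ln\bP(\hat Q=m)=-V(m)+o(|m|)\qquad\text{as }|m|\to\infty,\ m\in\Z_+^K.
\end{equation}
If (H3) also holds, then there exists $C$ such that, for all $m\in\Z_+^K$,
\begin{equation}\label{eq:poly}
 (2+|m|)^{-C}e^{-V(m)}\le\bP(\hat Q=m)\le(2+|m|)^{C}e^{-V(m)}.
\end{equation}
\end{theorem}

\begin{remark}
Summing \eqref{eq:local} over $m$ yields the LDP for $\hat Q/n$ with deviation
function $V$. In \cite{P19,P25b} it is assumed in addition that $\cE=\K$, that
the interarrival times are unbounded and spread out, and that all the
distribution functions have positive derivatives at $0$. Summing
\eqref{eq:poly} shows that, for every nonempty $B\subset\Z_+^K$,
\[
 \bigl|\ln\bP(\hat Q\in B)+\min_BV\bigr|\le C\ln\bigl(2+\min_BV\bigr).
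\]
\end{remark}

\begin{remark}
A polynomial factor does occur in \eqref{eq:poly}, already for two stations
(Example \ref{ex:log}). Without (H3), \eqref{eq:poly} can fail (Example
\ref{ex:steep}). The condition on the supports in (H2) cannot simply be omitted
from \eqref{eq:local}, since in a subcritical deterministic single server queue
$V(1)=\infty$ while $\bP(\hat Q=1)>0$. Our argument does not identify the best
exponents in \eqref{eq:poly}.
\end{remark}

\section{Broken lines and the quasipotential}\label{sec:det}

Let $H=H_\emptyset$, $\Gamma_J=\{\theta:H_J(\theta)\le0\}$,
$\Gamma=\Gamma_\emptyset$, and
\[
 \Phi_J(x)=\sup_{\theta\in\Gamma_J}\theta\cdot x.
\]
The convex set $\Gamma$ is compact. Indeed, all the terms of $H$ have affine
minorants. One of them grows superlinearly along the ray through $\theta$,
unless $\theta_\cE\le0$ and $\theta_l\le\theta_k$ whenever $p_{kl}>0$, where
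$\theta_0=0$. By (H1) these inequalities force $\theta=0$. Thus the $\Phi_J$ are
nonnegative, sublinear and Lipschitz, and they decrease as $J$ grows.

Let $I\ne\K$. Put $\bar\theta=t(\mathrm{Id}-P)^{-1}y$, where $y_k=\epsilon$ on
$I$ and $y_k=1$ off $I$. As $t\downarrow0$,
$H_I(\bar\theta)/t\to y\cdot(\mathrm{Id}-P^T)^{-1}\lambda-\sum_{k\notin I}\mu_k$.
So, by (H1), $\bar\theta>0$ and $H_I(\bar\theta)<0$ for small $\epsilon$ and $t$.
In particular,
\begin{equation}\label{eq:coerc}
 \Phi_I(x'-x)\ge c|x'|-C|x|\qquad(x,x'\in\R_+^K,\ I\ne\K).
\end{equation}

A \emph{$J$--chain} is a finite sequence $\cP=(z_0,\dots,z_n)$ of points of
$\R_+^K$, called vertices. Its \emph{cost} and \emph{height} are
\[
 \cost(\cP)=\sum_{i=1}^n\Phi_{J\cap Z(z_i)}(z_i-z_{i-1}),\qquad
 a(\cP)=\min_i|(z_i)_J|.
\]
Equal consecutive vertices will be merged without comment. The cost is lower
semicontinuous in the vertices. Let $d_J(x,x')$ be the infimum of the costs of
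the $J$--chains from $x$ to $x'$, and let $W_J(x,x')$ be the infimum over those
of height zero. We write $d(x)=d_\K(0,x)$. The function $d$ is Lipschitz and
positively homogeneous. For $q$ as in \eqref{eq:V},
$d(q(s))-d(q(s-\epsilon))\le\Phi_{Z(q(s))}(q(s)-q(s-\epsilon))$. Since
$\Phi_J\le\Psi_J$, the derivative of $d(q(s))$ is at most the integrand in
\eqref{eq:V} a.e. Hence
\begin{equation}\label{eq:dV}
 d\le V.
\end{equation}

In the rest of this section the functions $f^A_k$ and $f^S_k$ are assumed to be
\emph{regular}. This means that they have the properties listed after their
definition and are twice continuously differentiable, with positive first and
second derivatives. They need not come from random variables. Under (H3) the
functions of the network are regular, as $s\mapsto-f_\xi(-s)$ is then the
inverse of $t\mapsto\ln\bE e^{t\xi}$.

Let $R(\theta)$ be the matrix with columns $R_k(\theta)=-\nabla h_k(\theta)$. It
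is the product of $\mathrm{Id}-\varrho(\theta)^T$ and a positive diagonal matrix,
where $\varrho_{kl}(\theta)=p_{kl}e^{\theta_l-G_k(\theta)}$ is a routing matrix
of spectral radius less than one. So $R(\theta)$ is an $M$--matrix: its
off--diagonal entries are nonpositive and its principal submatrices have
nonnegative inverses. These inverses are locally bounded in $\theta$. For a
vector $u\in[0,1]^K$ of idle time fractions, let
\[
 H^u=H-\sum_{k\in\K}u_kh_k,\qquad\text{so that}\qquad\nabla H^u=\nabla H+Ru.
\]
Note that $H^u\le H_I$ if $u$ vanishes off $I$.

\begin{lemma}\label{le:step}
There exists $c_0>0$ with the following property. Let $I\ne\K$ and let $x\ne x'$
be points of $\R_+^K$ with $x'_I=0$. Then there exist $T>0$,
$\theta\in\Gamma_I$, and $u\in[0,1-c_0]^K$ vanishing off $I$ such that, with
$v=\nabla H^u(\theta)$,
\begin{gather*}
 x'-x=Tv,\qquad\Phi_I(x'-x)=\theta\cdot(x'-x),\qquad|v|\ge c_0,\\
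 H(\theta)=0,\qquad h_k(\theta)\ge0\ \text{ and }\ u_kh_k(\theta)=0\quad(k\in I).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\theta$ attain $\Phi_I(x'-x)$. Since $H_I(\bar\theta)<0$, the Lagrange
multiplier rule gives $H_I(\theta)=0$ and $x'-x=T\nabla H^u(\theta)$ with $T>0$.
Here $u$ vanishes off $I$ and, for $k\in I$, $u_k=0$ if $h_k(\theta)>0$ and
$u_k=1$ if $h_k(\theta)<0$. For $k\in I$ we have $v_k\le0$, i.e.,
\[
 (1-u_k)R_{kk}\ge\partial_kh_0+\sum_{l\ne k}(1-u_l)|R_{kl}|.
\]
Induction along routes that start in $\cE$ shows that $1-u_k\ge c_0$ for all
$k$. Hence $h_k(\theta)\ge0$ on $I$ and $H(\theta)=H_I(\theta)=0$. Finally,
$v\cdot(\bar\theta-\theta)\le H^u(\bar\theta)\le H_I(\bar\theta)<0$, which bounds
$|v|$ from below.
\end{proof}

We call $T$ the \emph{duration} and $w=(\theta,v,u)$ the \emph{data} of the step
from $x$ to $x'$. The data are bounded. The Hessian of $H^u$ dominates
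$c\sum_k(1-u_k)R_kR_k^T$ on $\Gamma$. Therefore, for $u\in[0,1-c_0]^K$ and
$\theta,\theta'\in\Gamma$,
\begin{equation}\label{eq:sc}
 H^u(\theta')\ge H^u(\theta)+\nabla H^u(\theta)\cdot(\theta'-\theta)
 +c|\theta'-\theta|^2.
\end{equation}
Suppose also that $H^u(\theta)=0$ and $u$ vanishes off $I$. The left side of
\eqref{eq:sc} is then nonpositive on $\Gamma_I$, so that
\begin{equation}\label{eq:quad}
 \Phi_I(x)\le\theta\cdot x+C|x-t\nabla H^u(\theta)|^2/t\qquad(x\in\R^K,\ t>0).
\end{equation}

Let $J\ne\emptyset$. A \emph{marking with $M$ rounds} of a $J$--chain consists of
indices $0=i_0\le\dots\le i_M=n$ and, for every $p\le M$ and $k\in J$, a $k$--mark
placed at one of the vertices $z_{i_{p-1}},\dots,z_{i_p}$. The \emph{value} of a
$k$--mark at $z_i$ is $z_{ik}$. The \emph{defect} $D(\cP)$ is the sum of the
values of all the marks, and the rounds are \emph{exact} if $D(\cP)=0$. A
\emph{section} is a subchain made up of consecutive rounds. The next theorem is
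the heart of the paper.

\begin{theorem}\label{th:corner}
There exists $M$ such that, for every $J\ne\emptyset$, every $J$--chain from $x$
to $x'$ with $M$ exact rounds costs at least $W_J(x,x')$.
\end{theorem}

The proof needs three lemmas. We fix $J$. The $i$th step of a chain of positive
height has a duration $T_i$ and data $w_i=(\theta_i,v_i,u_i)$, which correspond
to $I=J\cap Z(z_i)$. Let $n_{ik}$ be the number of $k$--marks at $z_i$. For
$\kappa\ge0$, consider the following conditions at the interior vertices:
\begin{equation}\label{eq:KKT}
 \theta_{i+1,k}\le\theta_{ik}+\kappa n_{ik}\ \text{ if }u_{ik}=0,\qquad
 \theta_{i+1,k}\ge\theta_{ik}+\kappa n_{ik}\ \text{ if }z_{ik}>0.
\end{equation}
They hold for a given $k$ if $\cost+\kappa D$ cannot be reduced by changing the
$k$th entry of an interior vertex. Indeed, increasing $z_{ik}$ in the first case
and decreasing it in the second keeps the support of $u_i$ inside $Z(z_i)$. By
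\eqref{eq:quad}, such a change of $z_{ik}$ by $\epsilon$ adds at most
$\epsilon(\theta_{ik}-\theta_{i+1,k}+\kappa n_{ik})+O(\epsilon^2)$ to
$\cost+\kappa D$. For $\kappa=0$, \eqref{eq:KKT} includes the conservation of
momenta discussed in \cite{P26}.

We call a chain of positive height \emph{$\kappa$--optimal} if \eqref{eq:KKT}
holds for all $k$, and \emph{extremal} if it holds for all $k\notin J$. Thus, in
an extremal chain, $\theta_{ik}$ with $k\notin J$ is nonincreasing in $i$ and
changes only at vertices with $z_{ik}=0$. Both properties pass to sections. Let
$S(\cP)$ be the set of $k\in J$ such that $z_{ik}=0$ at all vertices. Let
$N(\cP)$ be the set of $k\notin J$ such that $z_{ik}>0$ at all interior vertices.
With these $S$ and $N$, put
\[
 \sigma_i(\cP)=|(v_i)_{N^c}|+|(u_i)_{S^c}|.
\]

\begin{lemma}\label{le:data}
Let $S\subset J$. Let $w$ and $w'$ be the data of two steps of $J$--chains that
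have positive height and vanish on $S$. Then
\begin{align}
 |w'-w|&\le C\bigl(|\theta'-\theta|+|v_J|+|u_{S^c}|\bigr),\label{eq:lcp}\\
 c|\theta'-\theta|^2&\le C|u_{S^c}|\,|\theta'-\theta|-v\cdot(\theta'-\theta).
 \label{eq:two}
\end{align}
Consequently, any two steps of an extremal chain satisfy
\begin{equation}\label{eq:sigma}
 |w_j-w_i|\le C\sigma_i,\qquad\sigma_j\le C\sigma_i.
\end{equation}
\end{lemma}

\begin{proof}
Denote the sum in \eqref{eq:lcp} by $\epsilon$ and let $R=R(\theta')$. Then
$R(u'-u)=v'-v+O(\epsilon)$. On the union $I$ of $S$ and the support of $u'$ we
have $v'\le0$, so $v'-v\le\epsilon$. Off $I$ we have $|u'-u|\le\epsilon$. As
$R_{II}^{-1}\ge0$, all the entries of $u'-u$ are at most $C\epsilon$. Off $S$
they are also at least $-\epsilon$. Since $v_S=v'_S=0$, the rows in $S$ now give
$(u'-u)_S=O(\epsilon)$, and \eqref{eq:lcp} follows.

Next, $H^u(\theta')=-\sum_ku_kh_k(\theta')$. The terms with $k\in S$ are
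nonpositive by Lemma \ref{le:step}. In the others we may subtract
$u_kh_k(\theta)=0$. So \eqref{eq:sc} implies \eqref{eq:two}. In an extremal chain
$(\theta_j-\theta_i)_N=0$, so \eqref{eq:two} gives
$|\theta_j-\theta_i|\le C\sigma_i$, and \eqref{eq:sigma} follows from
\eqref{eq:lcp}.
\end{proof}

The next lemma shows that a cheap competitor of an almost straight chain is
almost straight too.

\begin{lemma}\label{le:stab}
Let $\cP$ and $\cP'$ be $J$--chains of positive height from $x$ to $x'$ that
vanish on $S\subset J$. Suppose that every coordinate in $J$ is zero at the end
of some step of $\cP$. Let $w$ be the data of a step of $\cP$, and let $r>0$ be
such that $|v_J|+|u_{S^c}|\le r$ and the data of all the steps of $\cP$ are
within $r$ of $w$. If $\cP'$ is extremal and $\cost(\cP')\le W_J(x,x')$, then the
data of all the steps of $\cP'$ are within $Cr$ of $w$ and
\begin{equation}\label{eq:pass}
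 W_J(x,x')\le\cost(\cP')+Cr\,a(\cP').
\end{equation}
\end{lemma}

\begin{proof}
The data are bounded, and a detour from the lowest vertex of $\cP'$ to the face
$\{z_J=0\}$ and back costs at most $Ca(\cP')$. So we may assume that $r$ is
small. Let $T$ and $T'$ be the total durations of $\cP$ and $\cP'$. The
hypotheses and Lemma \ref{le:step} imply that $h_k(\theta)\ge0$ on $S$, that
$h_k(\theta)\ge-Cr$ on $J$, and that $|x_J|+|x'_J|+|x'-x-Tv|\le CrT$.

Suppose that $y,y'\in\R_+^K$ vanish on $S$ and
$|y_J|+|y'_J|+|y'-y-tv|=O(rt)$. Let $z$ be their midpoint with the $J$--entries
replaced by zeros. We apply \eqref{eq:quad} with the entries of $u$ off $S$ set to
zero, which changes $v$ by $O(r)$, and obtain
\begin{equation}\label{eq:mid}
 \Phi_S(z-y)+\Phi_S(y'-z)\le\theta\cdot(y'-y)+O(r^2t).
\end{equation}
In particular, $W_J(x,x')\le\theta\cdot(x'-x)+Cr^2T$.

Let $w_i$ and $T_i$ refer to $\cP'$. By \eqref{eq:sc} at $\theta_i$ and by
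\eqref{eq:lcp},
\begin{equation}\label{eq:low}
 \begin{split}
 (\theta_i-\theta)\cdot v_i&\ge c|\theta_i-\theta|^2+\sum_ku_{ik}h_k(\theta)\\
 &\ge c|\theta_i-\theta|^2-Cr(r+|\theta_i-\theta|)
 \ge\frac c2|\theta_i-\theta|^2-C'r^2.
 \end{split}
\end{equation}
Since $\cost(\cP')=\sum_iT_i\theta_i\cdot v_i$, it follows that
$\sum_iT_i|\theta_i-\theta|^2\le Cr^2(T+T')$. Let $q(t)$, $0\le t\le T'$, run
through $\cP'$ with the velocities $v_i$. By \eqref{eq:lcp} and the
Cauchy--Schwarz inequality, $|q(t)-x-tv|\le Cr(T+T')$. As $|v|\ge c_0$ and $r$ is
small, $T/2\le T'\le2T$.

Some step $i$ that meets the middle third of $[0,T']$ has $|w_i-w|\le Cr$. Let
$k\notin J$ and let $C_1$ be large. If $v_k<-C_1r$, then $v_{ik}<0$ and $q_k>0$ on
$[0,2T'/3]$. By extremality, $\theta_{jk}=\theta_{ik}$ for $j\le i$ and
$\theta_{jk}\le\theta_{ik}$ for $j>i$. Hence
$v_{ik}(\theta_{jk}-\theta_{ik})\ge0$ for all $j$. If $v_k>C_1r$, then $q_k>0$ on
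$[T'/3,T']$, and the same inequality follows in the same way. All the other
entries of $v_i$ are $O(r)$. Now \eqref{eq:two} gives
$|\theta_j-\theta_i|\le Cr$, so $|w_j-w|\le Cr$ for all $j$.

Finally, $a(\cP')\le|x_J|\le CrT'$. Take a time interval of length
$t=\min(T',a(\cP')/r)$ during which $q$ passes the lowest vertex. The values $y$
and $y'$ of $q$ at its ends satisfy the conditions of \eqref{eq:mid}. Replace the
part of $\cP'$ up to $y'$ with $(x,z,y')$. The new chain has height zero. By
sublinearity, $\Phi_J(z-x)$ is at most $\Phi_S(z-y)$ plus the cost accrued by
$\cP'$ up to $y$, the cost of a step being spread evenly over its duration. By
\eqref{eq:low}, the cost accrued between $y$ and $y'$ is at least
$\theta\cdot(y'-y)-Cr^2t$. So \eqref{eq:pass} follows from \eqref{eq:mid}.
\end{proof}

In the next lemma and in the proof of Theorem \ref{th:corner} we work with
sequences of chains and suppress the index. The symbols $O$ and $o$ refer to that
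index. By \emph{long sections} we mean sections, chosen along a subsequence,
whose numbers of rounds tend to infinity.

\begin{lemma}\label{le:flat}
Consider a sequence of $\kappa$--optimal $J$--chains, where $\kappa\ge0$ may vary.
Suppose that the number of rounds tends to infinity and that $D=o(a)$. Then there
are long sections with $0<\sigma_1=O(\kappa)$.
\end{lemma}

\begin{proof}
Choose long sections for which $S$ and $N$ do not depend on the index and
$|S|+|N|$ is as large as possible. Passing to further long sections then leaves
$S$ and $N$ unchanged. By \eqref{eq:sigma}, all the $\sigma_i$ are comparable with
$\rho=\sigma_1$ and the data oscillate by $O(\rho)$. At the start of a round some
coordinate in $J$ is at least $a/K$, and at its mark in that round it is $o(a)$.
Hence $\rho>0$ and every round lasts at least $ca/\rho$. We suppose that
$\kappa=o(\rho)$ along a subsequence and derive a contradiction.

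\emph{Step 1: on suitable long sections, $\theta_i$ oscillates by $o(\rho)$.} We
shorten the sections so that $\kappa$ times the number of rounds is $o(\rho)$.
Split a section into two halves according to the number of rounds. If the sum of
the oscillations of the entries of $\theta_i$ over one of the halves is smaller by
$\epsilon\rho$ than over the whole, pass to that half and repeat. This stops after
$O(1/\epsilon)$ halvings. Letting $\epsilon\to0$ slowly, we obtain long sections
such that, in either half, every $\theta_{ik}$ comes within $o(\rho)$ both of its
minimum $\theta_k^-$ and of its maximum $\theta_k^+$ over the whole section.

Fix $k$. Follow the chain from a step in the first half with
$\theta_{ik}=\theta_k^-+o(\rho)$ to a step in the second half with
$\theta_{ik}=\theta_k^++o(\rho)$. If $u_{ik}=0$ all the way, then
$\theta_k^+-\theta_k^-=o(\rho)$ by \eqref{eq:KKT}. This covers all $k\notin J$.
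Otherwise, at the first step with $u_{ik}>0$ we still have
$\theta_{ik}=\theta_k^-+o(\rho)$, and $h_k(\theta_i)=0$. Hence
\[
 \theta_k^-+o(\rho)=G_k(\theta_i)\ge G_k(\theta^-).
\]
For $k\in J$, follow the chain in the same way from near $\theta_k^+$ to near
$\theta_k^-$. By \eqref{eq:KKT}, $\theta_{ik}$ does not decrease until a step ends
with $z_{ik}=0$, and $h_k(\theta_i)\ge0$ at that step. So either
$\theta_k^+-\theta_k^-=o(\rho)$, or
\[
 \theta_k^++o(\rho)\le G_k(\theta_i)\le G_k(\theta^+).
\]
As $G_k$ is convex, in all cases
$\theta^+-\theta^-\le\varrho(\theta^+)(\theta^+-\theta^-)+o(\rho)$. Therefore
$\theta^+-\theta^-=o(\rho)$.

\emph{Step 2.} We use $(v_i)_S=0$ to eliminate $(u_i)_S$ from
$v_i=\nabla H(\theta_i)+R(\theta_i)u_i$. The result is
\[
 (v_i)_{S^c}=b(\theta_i)+\hat R(\theta_i)(u_i)_{S^c},
\]
where $b$ is a Lipschitz function and the Schur complement $\hat R$ is again an
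$M$--matrix. By Step 1 we may assume that $b_k(\theta_i)/\rho\to b_k^*$, uniformly
in $i$, for $k\notin S\cup N$.

Suppose that $b_k^*<0$ for some $k\in J\setminus S$. On every step, either
$u_{ik}>0$, so that $z_{ik}=0$, or $v_{ik}\le-c\rho$. The $k$th coordinate is
$o(a)$ at its first mark. So it reaches zero by the end of the second round and
stays there. Deleting two rounds enlarges $S$, which is impossible.

Thus $b_k^*\ge0$ on $J\setminus S$. On the support $I$ of $(u_i)_{S^c}$ we have
$v_i\le0$. Since $\hat R_{II}^{-1}\ge0$, we get $(u_i)_{S^c}=o(\rho)$. Hence
$v_{ik}/\rho\to b_k^*$ for $k\notin S\cup N$. As $\sigma_i\ge c\rho$, some $b_k^*$
is nonzero. If $k\in J$, then the $k$th coordinate increases, and it gains at
least $ca$ in the second round, contrary to $D=o(a)$. If $k\notin J$, then it is
strictly monotone, hence positive at the interior vertices, contrary to
$k\notin N$.
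\end{proof}

\begin{proof}[Proof of Theorem \ref{th:corner}]
Call a sequence of $J$--chains \emph{bad} if the chains are extremal, have numbers
of exact rounds that tend to infinity, and cost less than $W_J$ of their
endpoints. If the theorem fails for $J$, then a bad sequence exists. To see this,
take a counterexample and minimise the cost, keeping the endpoints, the number of
exact rounds and a bound on the number of steps. Chains that cost less than $W_J$
have positive height, so the minimum is attained by \eqref{eq:coerc}. The
minimiser is extremal.

For a bad sequence $\cP$, let $r=\sigma_1(\cP)$. By \eqref{eq:sigma}, $r>0$, since
the $J$--coordinates are not constant. Along a subsequence, each of the ratios
$(|v_{1k}|+u_{1k})/r$ either is bounded or tends to infinity. Let $F$ be the set of
$k$ of the second kind. We choose a bad sequence with $|F|$ as large as possible.
By the definition of $\sigma_1$,
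\begin{equation}\label{eq:F}
 F\cap J\subset S(\cP),\qquad F\setminus J\subset N(\cP).
\end{equation}

Let $\cP$ have $M$ rounds and endpoints $x,x'$, and put $\kappa=rM^{-1/3}$. Let
$\cP'$ minimise $\cost+\kappa D$ over the marked chains from $x$ to $x'$ that have
$M$ rounds, have no more steps than $\cP$, and vanish on $F\cap J$. Then
\begin{equation}\label{eq:pen}
 \cost(\cP')+\kappa D(\cP')\le\cost(\cP)<W_J(x,x'),
\end{equation}
and $\cP'$ satisfies \eqref{eq:KKT} for $k\notin F\cap J$. By \eqref{eq:sigma},
Lemma \ref{le:stab} applies with $S=F\cap J$ and a constant multiple of $r$. So all
the data of $\cP'$ are within $O(r)$ of the data $w_1$ of $\cP$. In particular, for
$k\in F\cap J$ every step of $\cP'$ has $u_{ik}>0$ and $z_{ik}=0$, which makes
\eqref{eq:KKT} vacuous. Hence $\cP'$ is $\kappa$--optimal. The coordinates in
$F\setminus J$ are strictly monotone along $\cP'$, so \eqref{eq:F} holds for $\cP'$
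as well.

By \eqref{eq:pass} and \eqref{eq:pen}, $D(\cP')=O(M^{1/3}a(\cP'))$. Therefore some
section of $\lfloor M^{1/3}\rfloor$ rounds has defect $O(M^{-1/3}a(\cP'))$. Lemma
\ref{le:flat} provides long sections $\cP''$ of $\cP'$ with
$\sigma_1(\cP'')=O(\kappa)$.

The sequence $\cP''$ is bad once it is marked anew. Indeed, $\theta_i$ oscillates by
$O(\kappa)$ on $\cP''$. If a coordinate $k\in J$ stays positive throughout $L$
consecutive rounds, then $\theta_{ik}$ increases by at least $(L-2)\kappa$, by
\eqref{eq:KKT}. So $L$ is bounded, and $\cP''$ can be divided into a number of exact
rounds that tends to infinity. Also, $\cP''$ costs less than $W_J$ of its endpoints,
for otherwise replacing it within $\cP'$ would give $W_J(x,x')\le\cost(\cP')$.

Since $\kappa=o(r)$, the set associated with $\cP''$ contains $F$. By maximality it
equals $F$. Thus at the first step of $\cP''$, which is the $i$th step of $\cP'$,
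say,
\begin{equation}\label{eq:small}
 |v_{ik}|+u_{ik}=O(\kappa)\qquad(k\notin F).
\end{equation}
By \eqref{eq:F} for $\cP'$ we get $\sigma_i(\cP')=O(\kappa)$. By \eqref{eq:sigma}, all
the data of $\cP'$ are within $O(\kappa)$ of $w_i$. We may now apply Lemma
\ref{le:stab} with the roles of $\cP$ and $\cP'$ interchanged and with a multiple of
$\kappa$ in place of $r$. It shows that \eqref{eq:small} holds for the first step of
$\cP$. By \eqref{eq:F}, $r=\sigma_1(\cP)=O(\kappa)=o(r)$, a contradiction.
\end{proof}

We record the two consequences that are needed for the network.

\begin{lemma}\label{le:skel}
There exists $N_0$ with the following property. For any
$z_0,\dots,z_n\in\R_+^K$ there are indices $0=i_0<\dots<i_p=n$ with $p\le N_0$
such that
\[
 d_\K(z_0,z_n)\le\sum_{j=1}^p\Phi_{J_j}(z_{i_j}-z_{i_{j-1}}),\qquad
 \text{where }J_j=\bigcup_{i_{j-1}<i\le i_j}Z(z_i).
\]
\end{lemma}

\begin{proof}
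Let $J=\bigcup_{i\ge1}Z(z_i)$. We prove the bound for $d_J\ge d_\K$ by induction on
$|J|$. If $Z(z_i)=J$ for some $i\ge1$, then the indices up to the last such $i$ can
be taken as one piece, which is a single step of a chain. This settles the case
$J=\emptyset$ and allows us to assume that there is no such $i$.

Going backwards from $n$, split $\{1,\dots,n\}$ into maximal blocks of consecutive
indices over which the union of the $Z(z_i)$ is not $J$. Over two adjacent blocks
the union is $J$. Let $M$ be as in Theorem \ref{th:corner}. If there are at most
$2M$ blocks, we apply the induction hypothesis to each.

Otherwise, let the last $2M$ blocks cover $\{i+1,\dots,n\}$ and group them into $M$
adjacent pairs. In each pair and for each $k\in J$, make a further cut after an
index at which the $k$th coordinate is zero. Apply the induction hypothesis to each
of the resulting blocks. Chains that join the ends of these blocks concatenate to a
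$J$--chain with $M$ exact rounds. So the sum over the pieces obtained is at least
$W_J(z_i,z_n)$. We take $\{1,\dots,i\}$ as one more piece. It remains to note that
$d_J(z_0,z_n)\le\Phi_J(z_i-z_0)+W_J(z_i,z_n)$. This holds by sublinearity, because
a vertex with $z_J=0$ can be reached from $z_0$ in one step of cost
$\Phi_J(z-z_0)$.
\end{proof}

\begin{lemma}\label{le:opt}
We have $V=d$. For $x\ne0$, $d(x)$ is attained by a chain with a bounded number of
steps, none of which ends at the origin. Its vertices satisfy $|z_i|\le CV(x)$.
\end{lemma}

\begin{proof}
Among the cheapest $\K$--chains from $0$ to $x$ with at most $n$ steps, take one with
the fewest steps. It exists by \eqref{eq:coerc}, because whatever precedes a return
to the origin can be discarded. It satisfies \eqref{eq:KKT} with $\kappa=0$.

We show by induction on $|J|$ that a run of consecutive vertices with
$Z(z_i)\subset J$ has length bounded independently of $n$ and $x$. From the third
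vertex of the run on, $Z(z_i)\ne J$, for otherwise steps could be merged. This
settles the case $J=\emptyset$. For $J\ne\emptyset$ these vertices form a
$0$--optimal $J$--chain. Its number of exact rounds is bounded, since the conclusion
of Lemma \ref{le:flat} is impossible with $\kappa=0$. By the induction hypothesis,
every sufficiently long part of the run contains an exact round. This completes the
induction. Taking $J=\K$ bounds the number of steps, so $d(x)$ is attained. By
\eqref{eq:coerc}, $|z_i|\le Cd(x)$.

In view of \eqref{eq:dV}, it remains to realise a step from $z$ to $z'$, with data
$(\theta,v,u)$ and duration $T$, by a path of no greater cost. Let $I$ be the support
of $u$ and let $R=R(\theta)$. Let $y(t)$ be the least nonnegative vector vanishing
off $I$ for which $q(t)=z+t\nabla H(\theta)+Ry(t)$ has $q(t)_I\ge0$. For an
$M$--matrix the least vector exists, is the only such vector with
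$y(t)\cdot q(t)=0$, and is piecewise linear in $t$, see \cite{CPS}. Thus $y(0)=0$
and $y(T)=Tu$. By minimality $y$ is convex, so it is nondecreasing and $y(t)\le tu$.
Hence $q_k(t)\ge z_k+tv_k\ge0$ for $k\notin I$.

At a point of linearity let $I'=\{k:y_k(t)>0\}$. Then $I'\subset Z(q(t))$, $\dot y$
vanishes off $I'$, and $\dot q_{I'}=0$. As
$\dot q=\nabla h_0(\theta)-R(\mathbf1-\dot y)$, where $\mathbf1$ is the vector of
ones, we obtain $R_{I'I'}(\mathbf1-\dot y)_{I'}\ge0$, so $\dot y\le\mathbf1$.
Therefore $H^{\dot y}\le H_{Z(q)}$, $H^{\dot y}(\theta)=0$ and
$\dot q=\nabla H^{\dot y}(\theta)$. These relations give
$\Psi_{Z(q)}(\dot q)\le\theta\cdot\dot q$, and the integral of the right side is the
cost $\theta\cdot(z'-z)$ of the step.
\end{proof}

\section{Busy periods and the proof of Theorem \ref{th:main}}

We return to the network. The arrival streams and the servers are referred to as
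\emph{clocks}, the interarrival and service times as their \emph{periods}, and the
ends of periods as \emph{events}. A state of $X$ is \emph{$L$--close} to $x$ if
$|Q-x|\le L$ and all the residual times are at most $L$.

\begin{lemma}\label{le:move}
Given $L$, there exist $t,c>0$ such that $\bP(Q(t)=m)\ge c$ whenever $m\in\Z_+^K$
and the initial state is $L$--close to $m$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ such that each period exceeds $3t_0$ with positive probability.
Choose $0<\epsilon'<\epsilon<t_0/(2K)$ such that each period falls in
$[\epsilon',\epsilon]$ with positive probability. With probability bounded below,
all the periods begun in $(0,L]$ fall in that interval. Then at time $L$ the residual
times add up to less than $t_0$, and $|Q(L)-m|<L_1$ for an integer $L_1$ that does
not depend on $m$.

Make the following list of moves along routes of positive probability. First bring
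$L_1$ customers from outside to each station $k$, directly if $k\in\cE$. Then take
$Q_k(L)+L_1-m_k\ge1$ customers from each $k$ out of the network. The list has bounded
length, involves every clock, can be executed in order, and leads from $Q(L)$ to $m$.
With probability bounded below, the next routing decisions of every station agree
with the list, the new periods needed for the listed moves add up to less than $t_0$,
and the period of each clock that follows them exceeds $3t_0$.

On this event no unlisted move occurs by time $L+3t_0$. As long as some listed moves
are outstanding, the clock of the first of them is running, because all the moves
before it in the list have been made. Hence $Q(L+2t_0)=m$.
\end{proof}

The change of measure in the next proof is the usual one for renewal inputs, cf.\
\cite{Mi}.

\begin{lemma}\label{le:lower}
Let (H3) hold. Given $L$, there exist $L'$, $T_0$ and $C$ with the following property.
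Consider a step from $x$ to $x'$ as in Lemma \ref{le:step}, with $T\ge T_0$. If $X(0)$
is $L$--close to $x$, then $X(T)$ is $L'$--close to $x'$ with probability at least
$T^{-C}e^{-\Phi_I(x'-x)}$.
\end{lemma}

\begin{proof}
Let $b=\mathbf1-u\ge c_0\mathbf1$, $R=R(\theta)$ and $g=R^{-1}\mathbf1$. The entries of
$g$ lie between two positive constants. Tilt the law of $\xi_k$ by the density
$\exp(\theta_k-f_k^A(\theta_k)\xi_k)$. Tilt the joint law of $\eta_k$ and the
destination $l$ by $\exp(\theta_l-\theta_k-h_k(\theta)\eta_k)$, where $\theta_0=0$. The
tilted network has arrival rates $\alpha=\nabla h_0(\theta)$, service rates
$\mu'_k=(f^S_k)'(G_k(\theta)-\theta_k)$ and routing matrix $\varrho(\theta)$.

Let $\phi_n(t)=\sqrt{\min(t,|n-t|)}$. Under the tilted law we apply Lemma \ref{le:tube}
to the following independent centred random walks: the interarrival times, with
$n=\alpha_kT$ and $\chi=0$; the routing vectors, with $n=\mu'_kb_kT$ and $\chi=0$; and
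the service times, with $n=\mu'_kb_kT$ and $\chi=\gamma g_k/\sqrt{\mu'_kb_k}$. The
constant $\gamma$ is chosen below. All the walks stay in their tubes with probability at
least $T^{-C}$.

Let $A(t)$ be the vector of the numbers of exogenous arrivals by time $t$. Let $Y_k(s)$
be the change in $Q$ caused by the first $s$ units of busy time of station $k$, and put
$Y_k(s)=-sR_k$ for $s<0$. We invert the partial sums, using
$\phi_{cn}(ct)=\sqrt c\,\phi_n(t)$ and $|\phi_n(t)-\phi_n(s)|\le\sqrt{|t-s|}$. On the
above event we obtain, for $0\le t\le3T/2$,
\begin{align*}
 A(t)&=\alpha t+O(\phi_T(t))+O(1),\\
 Y_k(b_kt)&=-\bigl(b_kt-\gamma g_k\phi_T(t)\bigr)R_k+O(\phi_T(t))+O_\gamma(1),
\end{align*}
where the constants in $O(\phi_T(t))$ do not depend on $\gamma$. Let
$\Lambda(t,s)=Q(0)+A(t)+\sum_kY_k(s_k)$. Then $Q(t)=\Lambda(t,B(t))$, where $B(t)$ is the
vector of cumulative busy times. The entry $\Lambda_k$ is nondecreasing in $t$ and in
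$s_l$ for $l\ne k$. As $v=\alpha-Rb$, we have, for fixed real $y$, large $T$ and $t\le T$,
\begin{equation}\label{eq:Lambda}
 \Lambda(t,bt-yg)=x+tv+\bigl(y+\gamma\phi_T(t)\bigr)\mathbf1
 +O(\phi_T(t))+O_\gamma(1+\sqrt{|y|}).
\end{equation}
The estimate persists if the second argument is changed by at most one. Note that
$x+tv\ge0$. We choose first $\gamma$ and then $y>0$ so large that the right side of
\eqref{eq:Lambda} is positive for all $t\le T$ and that $\Lambda(T,bT+yg)<x'$.

We claim that $bt-yg<B(t)<bT+yg$ on $[0,T]$. Suppose that the first inequality first fails
at time $t$, in entry $k$. Since $b_k\le1$, station $k$ is empty at some times $s<t$
arbitrarily close to $t$. But $Q_k(s)>0$ at such times, by monotonicity and
\eqref{eq:Lambda}. Suppose that the second inequality first fails at time $t$, in entry
$k$. Then $b_k<1$, so $x'_k=0$, and $Q_k(t)\le\Lambda_k(T,bT+yg)<0$. The claim is proved.

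It follows that $B(T)=bT+O(1)$ and $Q(T)=x'+O(1)$. The periods in progress at $T$ have
indices $n+O(1)$, so their lengths are bounded. We have used the tube conditions only for
indices up to $n+O(1)$, and we now retain only those conditions and tilt only those
variables. On the resulting event, the density of the original law with respect to the
tilted one is
\[
 \exp\bigl(-T\theta\cdot v+TH^u(\theta)+O(1)\bigr)=\exp\bigl(-\Phi_I(x'-x)+O(1)\bigr).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $\delta\in(0,1)$. Replace each of the functions $f=f^A_k,f^S_k$ with the regular
function $\tilde f$ of Lemma \ref{le:major}, and mark the associated objects with a tilde.
Under (H3) nothing changes. Since $G_k$ is convex and $G_k(0)=0$,
\[
 H_J(\theta)\le\tilde H_J(\theta)\le H_J((1+\delta)\theta)/(1+\delta).
\]
By Lemma \ref{le:opt} and \eqref{eq:dV},
\begin{equation}\label{eq:VV}
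 V/(1+\delta)\le\tilde V=\tilde d\le d\le V.
\end{equation}
Hence $V=d$, so $V$ is Lipschitz and homogeneous. Also $V(x)\ge\tilde V(x)\ge c|x|$ by Lemma
\ref{le:opt}.

\emph{The upper bounds.} By \eqref{eq:VV} it suffices to prove that, for $m\ne0$,
\begin{equation}\label{eq:up}
 \bP(\hat Q=m)\le C|m|^Ce^{-\tilde V(m)}.
\end{equation}
Let $X$ be stationary on $\R$. By (H2) the $\xi_k$ are nonlattice, so the renewal theorem
shows that the arrival streams are independent stationary renewal processes. By Lemma
\ref{le:empty}, the busy periods of the network, i.e., the excursions of $Q$ from $0$, are
finite a.s. Let $O_\varsigma$ be the time spent at $m$ during the busy period that starts at
time $\varsigma$. By stationarity,
\begin{equation}\label{eq:mass}
 \bP(\hat Q=m)=\bE\sum_{\varsigma\in(0,1]}O_\varsigma.
\end{equation}

By Lemma \ref{le:major} we can assign to each clock a number $\beta>0$, interior to the domain
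of the moment generating function of its periods, that exceeds the maximum over $\tilde\Gamma$
of $-\tilde f^A_k(\theta_k)$ or of $-\tilde h_k(\theta)$, as appropriate. Let $\Theta(t)$ be
the product over the clocks of $\exp(\beta\times\text{the residual time at }t)$. Then
$\bE\sum_{\varsigma\in(0,1]}\Theta(\varsigma)<\infty$. Indeed, the only service in progress at
$\varsigma$ has just begun, each residual interarrival time at $\varsigma$ exceeds the one at
time $1$ by at most one, and the number of arrivals in $(0,1]$ has all moments, so that
H\"older's inequality applies. By \eqref{eq:mass}, it is enough to show that
\begin{equation}\label{eq:cond}
 \bE(O_\varsigma\mid X(\varsigma))\le C|m|^Ce^{-\tilde V(m)}\Theta(\varsigma).
\end{equation}

Number the events of the busy period, simultaneous events being taken in any order. Let
$z_0=0$, let $z_i$ be the queue length vector after the $i$th event, and let $\tau_i$ be the
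time from that event to the next. Then $O_\varsigma=\sum_n\tau_n1_{\{z_n=m\}}$. By Lemma
\ref{le:empty}, the terms with $n>C_1|m|$ contribute at most
$Ce^{-\tilde V(m)}\Theta(\varsigma)$ to \eqref{eq:cond} if $C_1$ is large.

If $n\le C_1|m|$ and $z_n=m$, we apply Lemma \ref{le:skel} to $z_0,\dots,z_n$. The $j$th piece
consists of the events $i\in(i_{j-1},i_j]$ and of the time intervals of lengths $\tau_i$ that
follow them. For each piece we record the set $J_j$, the increment
$\Delta_j=z_{i_j}-z_{i_{j-1}}$, and the number of events of each clock. There are at most
$C|m|^C$ possible records. Fix one of them, and let $\theta_j\in\tilde\Gamma_{J_j}$ attain
$\tilde\Phi_{J_j}(\Delta_j)$. Let $t_j$ be the duration of the $j$th piece and let $B_{jk}$ be
the busy time of station $k$ in it. As $B_{jk}=t_j$ for $k\notin J_j$, whenever this record
occurs we have
\begin{equation}\label{eq:cher}
 \sum_j\Bigl(\theta_j\cdot\Delta_j-t_j\tilde h_0(\theta_j)
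 -\sum_kB_{jk}\tilde h_k(\theta_j)\Bigr)
 \ge\sum_j\tilde\Phi_{J_j}(\Delta_j)\ge\tilde V(m).
\end{equation}

The left side of \eqref{eq:cher} is a sum of contributions of individual periods. Call a period
ordinary if its end and the preceding event of the same clock belong to the same piece $j$. An
ordinary interarrival time $\xi$ at $k$ contributes $\theta_{jk}-\tilde f^A_k(\theta_{jk})\xi$.
An ordinary service time $\eta$ at $k$ with destination $l$ contributes
$\theta_{jl}-\theta_{jk}-\tilde h_k(\theta_j)\eta$. Since $\tilde f\ge f$, the exponentials of
these expressions have expectations at most one.

Each clock has at most $N_0+1$ other periods that are involved: the first one to end in each
piece, and the one that follows its last event. Each of these contributes at most
$C+(\beta-c)\ell$, where $\ell$ is its length, or its residual length if it is in progress at
$\varsigma$. Moreover, $\tau_n\le\ell\le Ce^{c\ell}$ for one of them, namely an interarrival time
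in progress after the $n$th event.

The record determines the serial numbers of the periods of both kinds, and the pieces to which
the ordinary ones belong. Therefore $\tau_ne^{\tilde V(m)}$ times the indicator of the record is
bounded by a product of variables that are independent given $X(\varsigma)$. The conditional
expectation of that product is at most $C\Theta(\varsigma)$. Summing over the records proves
\eqref{eq:cond}, and hence \eqref{eq:up}.

\emph{The lower bound under (H3).} For some $L$, the stationary state $X(0)$ is $L$--close to $0$
with probability at least $1/2$. Lemma \ref{le:move} gives $\bP(\hat Q=0)>0$. For $m\ne0$, take
the chain of Lemma \ref{le:opt}. It has a bounded number of steps, of durations $O(|m|)$. Apply
Lemma \ref{le:lower} to the steps in turn. A step of duration less than $T_0$ is skipped, which
only increases $L$. Then apply Lemma \ref{le:move}. By the Markov property,
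$\bP(Q(t)=m)\ge c|m|^{-C}e^{-V(m)}$ for a certain nonrandom $t$. By stationarity,
\eqref{eq:poly} is proved.

\emph{The lower bound without (H3).} We may assume that $m/|m|\to x$. Take a $\K$--chain from $0$
to $x$ of cost at most $V(x)+\delta$, no step of which ends at the origin. Consider the network
whose periods are conditioned not to exceed $\ell$. For large $\ell$ it satisfies (H1)--(H3). As
$\ell\to\infty$, its functions $f$ converge locally uniformly to the original ones. By convexity,
its sets $\Gamma_I$ are bounded uniformly in $\ell$, and their limit points belong to the original
$\Gamma_I$. So the chain costs at most $V(x)+2\delta$ in that network when $\ell$ is large. In
addition, the tilted rates are bounded, and the speeds $|v|$ are bounded below, uniformly in
$\ell$. The latter holds because the points $\bar\theta$ serve for all large $\ell$.

Scale the chain by $|m|$ and append a step to $m$, which has length $o(|m|)$. The events
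constructed in Lemma \ref{le:lower} for these steps involve at most $C_2|m|+O(1)$ periods, where
$C_2$ does not depend on $\ell$. Let $p_\ell$ be the least probability that a period is at most
$\ell$. In the original network the probabilities of these events are smaller by at most a factor
$p_\ell$ per period. Arguing as before, we obtain
\[
 \liminf|m|^{-1}\ln\bP(\hat Q=m)\ge-V(x)-2\delta+C_2\ln p_\ell.
\]
Letting $\ell\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{le:tube}
Let $\omega_1,\omega_2,\dots$ be i.i.d.\ centred random vectors with values in a Euclidean space
$E$. Suppose that $\bE|\omega_1|^3\le C_0$ and that the covariance is at least $1/C_0$ on $E$. Let
$\chi\in E$ with $|\chi|\le C_0$. Then there exists $C$, depending only on $C_0$ and the dimension,
such that, for real $n\ge2$,
\[
 \bP\Bigl(\Bigl|\sum_{i\le j}\omega_i-\chi\phi_n(j)\Bigr|\le\phi_n(j)+C
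 \text{ for all }j\le2n\Bigr)\ge n^{-C}.
\]
\end{lemma}

\begin{proof}
Set aside two blocks of indices of large but bounded length, at $0$ and around $n$. Divide the rest
of $[0,2n]$ into $O(\ln n)$ blocks, each of length comparable with its distance from $\{0,n\}$. On
such a block, after diffusive scaling, $\phi_n$ is uniformly Lipschitz and lies between two positive
constants. Suppose that the deviation of the walk from $\chi\phi_n$ is at most $\phi_n/2$ at the start
of the block. By the invariance principle for triangular arrays and the full support of Wiener measure,
with probability at least $c$ the deviation stays below $\phi_n$ and ends below $\phi_n/2$. On the two
short blocks we only require the $\omega_i$ to be bounded, and after each of them we measure the
deviation afresh, which accounts for the additive constant. The product of the probabilities is
$c^{O(\ln n)}$.
\end{proof}

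\begin{lemma}\label{le:empty}
Let $\|X\|$ be the sum of the queue lengths and the residual times. Let $\tau$ be the first time the
network is empty and let $\nu$ be the number of events by that time. For every $\delta>0$ there exist
$c$ and $C$ such that $\bP(\tau+\nu\ge t\mid X(0))\le Ce^{\delta\|X(0)\|-ct}$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Run every clock on its new periods without interruption for time
$t\ge1$. Let $\Xi(t)$ be one plus the largest of the lengths of the periods begun and of the deviations
on $[0,t]$ of the resulting processes $A(s)$ and $Y_k(s)$ from $\lambda s$ and $-sR_k(0)$. By Chernoff's
bound, for each $\epsilon>0$,
\[
 \bP(\Xi(t)\ge s)\le C_\epsilon e^{-c_\epsilon s}\qquad(s\ge\epsilon t).
\]
Let $n=\|X(0)\|$. The initial periods are over by time $n$. On $[n,t]$, the process $Q$ is the Skorohod
reflection, with matrix $R(0)$, of a path that is within $C\Xi(t)$ of $z+(s-n)\nabla H(0)$ for some
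$z\in\R_+^K$ with $|z|\le Cn$. The reflection map is Lipschitz in the uniform norm, with a constant that
does not depend on the time interval. Under (H1), the reflection of the linear path vanishes for
$s\ge n+C|z|$. For these two facts see \cite{HR,CM}. Hence $\|X(t)\|\le C\Xi(t)$ for $t=C_3n$, where $C_3$
is a large constant.

Choosing first $\epsilon$ and then $\delta$ small, we get
$\bE e^{\delta\|X(t)\|}\le e^{\delta n/4}+C$. So there is $L$ such that
\[
 \bE\exp\bigl(\delta\|X(t)\|+\delta t/(2C_3)\bigr)\le e^{\delta n}\qquad(n\ge L).
\]
By iteration, the time $\tau_L$ needed to reach $\{\|X\|\le L\}$ satisfies
$\bE e^{\delta\tau_L/(2C_3)}\le e^{\delta n}$. From that set, by Lemma \ref{le:move}, the network is empty
after a fixed time $t_1$ with probability at least $c$, and $\bE e^{\delta\|X(t_1)\|}\le C$. Repeated trials
give $\bE e^{c\tau}\le Ce^{\delta n}$ for a small $c$. The number of events by time $t$ is at most $2K$ plus a
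sum of at most $2K$ renewal processes, which yields the bound for $\nu$.
\end{proof}

\begin{lemma}\label{le:major}
Let $\xi$ be as in (H2), $f=f_\xi$, $\beta^*=\sup\{t:\bE e^{t\xi}<\infty\}$ and $\delta\in(0,1)$. There is a
regular function $\tilde f>-\beta^*$ such that $f(s)\le\tilde f(s)\le f((1+\delta)s)/(1+\delta)$ for all $s$.
If $\xi$ satisfies (H3), one can take $\tilde f=f$.
\end{lemma}

\begin{proof}
The last assertion is clear. If (H3) fails, then $s_1=\ln\bE e^{\beta^*\xi}\in(0,\infty)$. The function $f$
equals $-\beta^*$ on $(-\infty,-s_1]$ and is smooth, with $f',f''>0$, on $(-s_1,\infty)$. For $s\ne0$,
$f(ts)/t$ is strictly increasing in $t>0$. Let $U$ have a smooth density supported in $(1,1+\delta/2)$, and let
$\bar f(s)=\bE(f(Us)/U)$. Then $\bar f$ is smooth, convex and nondecreasing, $\bar f\ge f$ and
$\bar f>-\beta^*$. Its first two derivatives are positive on $[-s_1/2,\infty)$. The difference
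$f((1+\delta)s)/(1+\delta)-\bar f(s)$ is nonnegative, and it is bounded away from zero for $s\le-s_1/4$. Let
$\psi\ge0$ be a smooth function that equals $e^s$ for $s\le-s_1/2$ and vanishes for $s\ge-s_1/4$. Then
$\tilde f=\bar f+\epsilon\psi$ has the required properties for small $\epsilon>0$.
\end{proof}

\begin{example}\label{ex:log}
Consider two stations in tandem, with exponential services of rates $7$ and $6$ and with gamma interarrival
times such that $\bE e^{-t\xi}=(1+t)^{-1/2}$. Hypotheses (H1)--(H3) hold and
\[
 H(\theta)=e^{2\theta_1}-1+7(e^{\theta_2-\theta_1}-1)+6(e^{-\theta_2}-1).
\]
At $\theta=(\ln2,\ln2)$ we have $H=0$ and $\nabla H=(1,4)$. By \eqref{eq:quad}, $V(m)\le n\ln2+C$ whenever
$|m|=n$ and $|m_1-n/5|\le\sqrt n$.

Number the customers backwards from time $0$, and let $\xi^{(l)}$ separate the arrivals of customers $l+1$ and
$l$. If $|\hat Q|\ge n$, then customer $n$ is still present. By the Lindley recursion, $U_j+U'_{ij}>0$ for some
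$i\ge j\ge n$, where
\[
 U_j=\sum_{l=n}^{j-1}(\eta_2^{(l)}-\xi^{(l)}),\qquad
 U'_{ij}=\eta_2^{(j)}+\sum_{l=j}^i\eta_1^{(l)}-\sum_{l=j}^{i-1}\xi^{(l)}-\sum_{l=1}^{n-1}\xi^{(l)}.
\]
Since $\bE e^{3(\eta_2-\xi)}=1$, tilting turns $U_j$ into a transient random walk and shows that
$\sum_j\bP(U_j>x)\le Ce^{-3x}$ for all real $x$. The variable $U'_{ij}$ is independent of $U_j$, its law depends
on $i$ and $j$ only through $i-j$, and $\bE e^{3U'_{ij}}=7(7/8)^{i-j}2^{-n}$. Hence
$\bP(|\hat Q|\ge n)\le C2^{-n}$. It follows that, for every large $n$, one of the points $m$ above has
\[
 \bP(\hat Q=m)\le C|m|^{-1/2}e^{-V(m)}.
\]
\end{example}

\begin{example}\label{ex:steep}
Consider a single station without feedback, with Poisson arrivals of rate $\lambda$ and with a service time
density proportional to $e^{-t-\sqrt t}$. Let $\lambda$ be so small that $\bE e^\eta<s_0$, where
$s_0=1+1/\lambda$. Then (H1) and (H2) hold. Since $f^S\ge-1$, we have $V(m)\le\Phi_\emptyset(m)\le m\ln s_0$. By
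the Pollaczek--Khinchine formula,
\[
 \bE s^{\hat Q}=\frac{(1-\lambda\bE\eta)(s-1)b(s)}{s-b(s)},\qquad b(s)=\bE e^{\lambda(s-1)\eta}.
\]
Here $b(s)<s$ on $(1,s_0]$, and every derivative of $b$ is bounded on $[0,s_0)$. So
$\bE(\hat Q^js_0^{\hat Q})<\infty$ for all $j$, and $\bP(\hat Q=m)e^{V(m)}$ decays faster than any power of $m$.
\end{example}

\end{document}
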